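\documentclass[acmsmall,nonacm]{acmart}
\setcopyright{none}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ser}{k\langle\!\langle\Sigma\rangle\!\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\apply}{\mathrel{*\!\!=}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Deciding equivalence of recursive classical-quantum programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recursive quantum program can keep unboundedly many entangled qubits on its
call stack, and can produce an unbounded record of measurement outcomes. The
methods that decide equivalence of finite-memory quantum systems therefore do
not apply to it. In this paper, we prove that equivalence of recursive programs
with quantum variables and finite-type classical variables is decidable, provided
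that the outcomes which steer the control flow are observable and that one of the
two programs is \emph{prompt}. Promptness limits the silent propagation of
exceptions, and holds for every program whose classical variables are local. The
other program is arbitrary, the quantum operations are unrestricted, and no
correspondence between the two call stacks is assumed. The result follows from a
computable bound on the shortest word that distinguishes two pushdown machines
with deterministic control and linear data over a field. In particular,
equivalence of real-time weighted stack-deterministic pushdown automata is
decidable.
\end{abstract}

\maketitle

\section{Introduction}

A compiler, an optimiser or a programmer who rewrites a quantum program needs to
know that its behaviour has not changed. Testing gives little assurance of this,
since the differences may have tiny probability or may be hidden in entanglement.
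Program logics offer a rigorous alternative. Feng and Ying~\cite{FY21}, extending
the logic of~\cite{Ying11}, gave a sound and relatively complete Hoare logic for
while-programs with both classical and quantum variables. They named recursion and
automation as the next tasks. Relative completeness leaves the search for
assertions to the user, so it is natural to ask which questions about recursive
programs can be settled by an algorithm.

For programs with finite memory, equivalence reduces to linear algebra, even when
the whole sequence of measurement outcomes is observed~\cite{Sch61,Tzeng92,WLY22}.
Recursion changes the problem. Every pending call may own a qubit, so the state
space has unbounded dimension. Moreover, two equivalent programs may use their
stacks in unrelated ways, one returning from calls while the other is making them.
For deterministic classical programs this is the equivalence problem for
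deterministic pushdown automata, solved by S\'enizergues~\cite{Sen01}. Once the
transitions carry matrices, as they do for quantum programs, the decidability
results known to us require the two stacks to move together~\cite{KMOWW13} or to
be counters~\cite{MPSS23,MPSS24}.

\textbf{Contribution of the current paper}:
We prove that equivalence of two recursive classical-quantum programs is decidable
whenever one of them is prompt (Theorem~\ref{thm:main}). Two programs are
equivalent if, for every input, they produce each log of outcomes with the same
probability, the same final store and the same final quantum state. A program is
prompt if, between two consecutive logged outcomes, it leaves only boundedly many
calls that could have had something more to log. The main features of the result
are as follows.
\begin{enumerate}
\item \emph{Programming language}. Procedures may be mutually recursive and may
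have local quantum variables. Arbitrary measurements and channels are allowed.
Classical variables have finite types. Every program without global classical
variables is prompt.
\item \emph{Unrelated stacks}. The two programs need not make their calls at the
same times, and the difference between their stack heights need not be bounded.
\item \emph{Weighted automata}. The theorem behind the result
(Theorem~\ref{thm:bound}) holds over every field. It decides equivalence of
real-time weighted stack-deterministic pushdown automata, a model proposed for
study in~\cite{MPSS23}.
\item \emph{Proof method}. We show that along a shortest distinguishing log, many
formal power series of bounded complexity must vanish to different orders. A
counting argument in a valued skew field limits their number. It requires no
knowledge of which identities actually hold between these series.
\end{enumerate}
The result has two limitations. We do not settle the case where neither program
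is prompt, so we do not subsume S\'enizergues' theorem. Also, our bound is a tower
of exponentials and does not give a practical algorithm.

The paper is organised as follows. Sec.~\ref{sec:prelim} fixes notation for power
series and valuations. Sec.~\ref{sec:lang} defines the language, and
Sec.~\ref{sec:machines} translates it into linear pushdown machines.
Sec.~\ref{sec:val} proves two algebraic lemmas, which Sec.~\ref{sec:witness} uses
to bound the length of a shortest distinguishing word. Sec.~\ref{sec:decide}
derives the decidability results, and Sec.~\ref{sec:conc} concludes.

\subsection{Related work}

The semantics of recursive quantum programs goes back to Selinger~\cite{Sel04}.
Hoare logics for them are developed in~\cite{XYV21}, and reachability in recursive
quantum Markov chains is studied in~\cite{FYY13}. Equivalence checking has been
investigated for sequential quantum circuits~\cite{WLY22} and, by symbolic
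reduction, for hybrid programs~\cite{KLL26}.

Equivalence of deterministic pushdown automata was shown decidable by
Oyamaguchi~\cite{Oya87} in the real-time case and by S\'enizergues~\cite{Sen01} in
general. Stirling~\cite{Sti02} gave a primitive recursive bound, and
Jan\v{c}ar~\cite{Jan21} a simpler proof. The general proofs use \emph{balancing}:
the deep part of one stack is replaced by a nearby configuration of the other
automaton. With matrix weights the replacement is a linear combination of
configurations with different stacks, so the process cannot be continued in the
same form. We use a single balancing step (Lemma~\ref{lem:hold}) and never run the
resulting configuration. Lemma~\ref{lem:chain} plays the role of Stirling's
extension theorem~\cite{Sti02} and S\'enizergues' subwords lemma~\cite{Sen03}. Those
rely on exact repetitions among finitely many patterns, which are unavailable when
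the weights range over an infinite field. Lemma~\ref{lem:closure} is a linear
version of a classical idea in the real-time case: if one stack shrinks for a long
time while the other does not, then the behaviour is close to a regular one. The
use of skew fields in equivalence problems is due to Harju and
Karhum\"aki~\cite{HK91}.

For weighted pushdown automata over fields, equivalence is decidable in the
visibly pushdown case~\cite{KMOWW13}. Mathew et al.~\cite{MPSS23} decide it for
automata with one deterministically updated counter, and suggest the extension to
a deterministically updated stack. For unrestricted probabilistic pushdown
automata the problem is interreducible with multiplicity equivalence of
context-free grammars~\cite{FJKW14}, a long-standing open problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formal power series}

Let $k$ be a field and $\Sigma$ a finite nonempty alphabet. A \emph{series} is a
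function $F:\Sigma^*\to k$, also written $\sum_w F(w)\,w$. Concatenation of words
makes the series into a ring $\ser$. The \emph{order} $v(F)$ is the length of a
shortest word with a nonzero coefficient, and $v(0)=\infty$. Let $\mm$ be the ideal
of series without constant term. The \emph{quotient} of $F$ by a word $u$ is given
by $(\partial_uF)(w)=F(uw)$. Then $v(\partial_uF)\geq v(F)-|u|$, and for every
letter $a$,
\begin{equation}\label{eq:leibniz}
\partial_a(FG)=(\partial_aF)\,G+F(\eps)\,\partial_aG.
\end{equation}
For $k$-subspaces $\Phi,\Psi$ of $\ser$, we write $\Phi\Psi$ for the span of the
products of their elements, and $\Phi^j$ for the $j$-fold product. We also put
\[
\gen{F}=\mathrm{span}_k\{1,F\},\qquad
\Phi^{(\ell)}=\mathrm{span}_k\{\partial_zT : T\in\Phi,\ |z|\leq\ell\}.
\]

\subsection{A valued skew field}

The ring $\ser$ is contained in a skew field $K$, with $k$ in its centre, to which
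the order extends as a \emph{valuation} $v:K\to\mathbb{Z}\cup\{\infty\}$. This means
that $v(x)=\infty$ only for $x=0$, that $v(xy)=v(x)+v(y)$, and that
$v(x+y)\geq\min(v(x),v(y))$, with equality if $v(x)\neq v(y)$.

To obtain $K$, order the free group on $\Sigma$ first by exponent sum and then by
any bi-invariant total order. By the Malcev--Neumann theorem~\cite{Neu49,Cohn95},
the $k$-valued functions on an ordered group with well-ordered support form a skew
field under convolution. It contains $\ser$, because $\Sigma^*$ is well-ordered. The
valuation is the exponent sum of the least element of the support.

Nonzero elements with distinct valuations are linearly independent over $k$. Hence
the nonzero elements of a $k$-subspace of dimension $d$ have at most $d$
valuations. The valuation of a vector or matrix is the least valuation of its
entries.

\section{A recursive classical-quantum language}\label{sec:lang}

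\subsection{Syntax}

We extend the language of~\cite{FY21} with procedures. Statements are given by
\begin{align*}
S::=\ &\kw{skip}\mid\kw{abort}\mid x:=e\mid x:=_{\$}g\mid
x:=\kw{meas}\ \mathcal{M}[\bar q]\mid \bar q\apply\E\mid \kw{call}\ P(\bar e)\mid S_0;S_1\mid\\
&\kw{if}\ b\ \kw{then}\ S_1\ \kw{else}\ S_0\ \kw{end}\mid\kw{while}\ b\ \kw{do}\ S\ \kw{end}.
\end{align*}
Here $x$ is a classical variable of finite type, $g$ a probability distribution,
$\bar q$ a tuple of finite-dimensional quantum variables, $\mathcal{M}$ a
measurement with finitely many outcomes, and $\E$ a quantum channel. Channels
include unitary gates, initialisation, and measurements whose outcomes are
discarded. All probabilities and matrix entries are algebraic numbers.

A \emph{program} consists of global variables and finitely many procedures, one of
which is the main one. A procedure has classical parameters passed by value, local
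classical and quantum variables, and a body. The body may use its own variables and
the global ones.

\subsection{Semantics and equivalence}

As in~\cite{Sel04,FY21}, quantum states are left unnormalised. Outcome $i$ of a
measurement $\{M_i\}$ maps $\rho$ to $M_i\rho M_i^\dag$, and outcome $i$ of a random
assignment maps it to $g(i)\rho$. A call suspends the current \emph{frame}, which
consists of a program point and the values of the local classical variables. It
creates a new frame, with default values for the classical variables other than
the parameters, and with fresh quantum variables in state $|0\rangle$. A return
removes this frame and traces out its quantum variables.

An \emph{event} is an execution of a measurement statement or of a random
assignment. Each event appends its outcome to a write-only \emph{log}. The initial
global classical store $\sigma$ and the log $w$ determine the control flow, so at
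most one terminating run from $\sigma$ has log $w$. If this run exists and ends in
the global store $\sigma'$, let $\sem{S}(\sigma,w,\sigma')$ be the completely
positive map that it performs on the global quantum variables. Otherwise let
$\sem{S}(\sigma,w,\sigma')=0$.

\begin{definition}
Programs $S_1$ and $S_2$ with the same global variables are \emph{equivalent} if
$\sem{S_1}(\sigma,w,\sigma')=\sem{S_2}(\sigma,w,\sigma')$ for all $\sigma$, $w$ and
$\sigma'$.
\end{definition}

If the log is regarded as a classical variable that is initially empty, this is
equality of denotations in the sense of~\cite{FY21}. It also says that the two
programs satisfy the same total correctness formulas. Indeed, take the
postcondition that equals $M$ at $(\sigma',w)$ and $0$ elsewhere. Its weakest
precondition at $\sigma$ is $\sem{S}(\sigma,w,\sigma')^\dag(M)$, and these operators
determine $\sem{S}$.

\subsection{Prompt programs}

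A suspended frame is \emph{transparent} if, resumed with any global classical
store, it returns without an event. It is \emph{opaque} if it does so for no store.
A frame of neither kind typically tests an error flag set by the procedure it
called, and returns at once if the flag is set.

\begin{definition}
Let $\kappa\geq1$. A program is \emph{$\kappa$-prompt} if, in every run, at most
$\kappa$ of the non-transparent frames that are suspended at one event return before
the next event. It is \emph{prompt} if it is $\kappa$-prompt for some $\kappa$.
\end{definition}

Runs are taken in the control flow here, so outcomes of probability zero count as
possible. Nothing is required after the last event of a run. A program in which
every frame is transparent or opaque is $1$-prompt. This includes every program
without global classical variables.

\begin{example}
Let $q$ be a global qubit, $\mathcal{M}$ and $\mathcal{N}$ two-outcome measurements,
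and $U,W$ two-qubit gates. Let procedure $A$ have a local qubit $r$, local bits
$x,y$, and the body
\begin{align*}
&x:=\kw{meas}\ \mathcal{M}[q];\\
&\kw{if}\ x=1\ \kw{then}\ \ q,r\apply U;\ \kw{call}\ A;\ q,r\apply W;\
y:=\kw{meas}\ \mathcal{N}[r]\ \ \kw{else}\ \kw{skip}\ \kw{end}.
\end{align*}
A terminating run has a log $1^n0y_1\cdots y_n$, and at its deepest point it holds
$n$ local qubits that may be entangled with each other. The suspended frames are
opaque. If the last measurement is deleted, they become transparent. In both cases
the program is prompt. Inlining the recursive call once gives an equivalent program
with about half as many frames, so even this simple transformation makes the two
stack heights drift apart.
\end{example}

\section{Linear pushdown machines}\label{sec:machines}

\subsection{Definition and translation}

\begin{definition}
A \emph{machine} over $k$ has finite sets $Q$ of states and $\Gamma$ of stack
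symbols, and a finite-dimensional $k$-space $V$. Each \emph{mode}
$(q,\gamma)\in Q\times\Gamma$ is either \emph{silent}, with one move, or
\emph{reading}, with one move for each letter of $\Sigma$. A \emph{move} consists of
a state $q'$, a word $\beta\in\Gamma^*$ with $|\beta|\leq2$, and a linear map
$V\otimes V\to V\otimes V^{\otimes|\beta|}$. The machine also has an initial mode,
an initial vector in $V\otimes V$, and a linear form $\varphi_q$ on $V$ for each
state $q$.
\end{definition}

A configuration consists of a state, a stack of $h$ symbols, and a \emph{content} in
$V\otimes V^{\otimes h}$. The first tensor factor is the \emph{register}, and the
others belong to the stack cells. A move replaces the top symbol by $\beta$, changes
the state, and applies its linear map to the register and the top cell. The
\emph{series} $F$ of the machine is defined as follows. If the run from the initial
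mode and vector reads exactly $w$ and ends with an empty stack, in state $q$ and
with content $x$, then $F(w)=\varphi_q(x)$. Otherwise $F(w)=0$.

We may use different spaces for the register and for different symbols, since they
can all be embedded in one space and the maps extended by zero.

A symbol $\gamma$ is \emph{transparent} if, for every state $q$, the run from state
$q$ and stack $\gamma$ empties the stack by silent moves. A machine is
\emph{$\kappa$-prompt} if, between any two consecutive reading moves of a run, at
most $\kappa$ of the non-transparent cells that were below the top at the first of
these moves are popped. A cell counts as popped when the height falls below its
position.

\begin{lemma}\label{lem:translate}
Given a program $S$, stores $\sigma,\sigma'$ and a choice of matrix entry, one can
compute a machine over the algebraic numbers whose series maps $w$ to that entry of
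$\sem{S}(\sigma,w,\sigma')$. If $S$ is $\kappa$-prompt, then so is the machine.
\end{lemma}
\begin{proof}
States are global classical stores, stack symbols are frames, and letters are
outcomes. The register and the cells carry the spaces of linear operators on the
global and local quantum variables, respectively. Events are reading moves, and all
other steps are silent. A call has $|\beta|=2$ and tensors with
$|0\rangle\langle0|$. A return has $|\beta|=0$ and takes a partial trace. The
statement $\kw{abort}$ is a silent loop, and a letter that is not an outcome of the
current statement leads to this loop. The initial vector supplies a matrix unit as
input. The form $\varphi_{\sigma'}$ extracts an entry of the output, and the other
forms are zero. Transparency and promptness carry over directly.
\end{proof}

\subsection{Normal machines}

A machine is \emph{normal} if every silent move has $\beta=\eps$. For a normal
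machine with series $F$, write $F_u=\partial_uF$. Let $h(u)$ be the stack height
after reading $u$ and performing all the silent moves that follow. If the stack is
emptied before $u$ has been read, put $h(u)=0$. Thus $h(\eps)\leq1$ and
$h(ua)\leq h(u)+1$.

\begin{lemma}\label{lem:normal}
From a machine one can compute a normal machine with the same series. If the given
machine is $\kappa_0$-prompt, then the normal one satisfies, with $\kappa=\kappa_0+1$,
\begin{equation}\tag{P}\label{eq:P}
h(ua)<h(u)-\kappa\ \Longrightarrow\ F_{ua}\in k
\qquad(u\in\Sigma^*,\ a\in\Sigma).
\end{equation}
\end{lemma}
\begin{proof}
We first avoid burying transparent symbols. Give each cell an \emph{epilogue},
consisting of a function $\pi:Q\to Q$ stored in its symbol, and a family
$(A_q)_{q\in Q}$ of endomorphisms of $V$ stored in an additional tensor factor. When
the cell is popped and the old machine would enter state $q$, the new one enters
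$\pi(q)$ and applies $A_q$ to the register. The initial cell has the identity
epilogue, and moves with $|\beta|=1$ keep the epilogue.

Consider a move with $\beta=\gamma_1\gamma_2$. If $\gamma_2$ is not transparent, it
inherits the epilogue and $\gamma_1$ receives the identity. If $\gamma_2$ is
transparent, its silent run from a state $q$ ends in a state $\theta(q)$ and performs
a linear map $B_q:V\otimes V\to V$. We then push only $\gamma_1$, with the epilogue
\[
\pi\circ\theta,\qquad\bigl(A_{\theta(q)}\circ B_q(\,\cdot\otimes c)\bigr)_{q\in Q},
\]
where $c$ is the vector in the cell $\gamma_2$. All these operations are
multilinear, so they define linear maps on the tensor products. The series is
unchanged. The buried cells now correspond to the non-transparent buried cells of
the old machine. If that machine is $\kappa_0$-prompt, at most $\kappa_0$ of the
cells buried at one reading move are therefore popped before the next.

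Next, follow the silent moves from each mode, with a one-symbol stack. If the height
exceeds $|Q||\Gamma|$ or a state and stack repeat, the run is infinite. So we can
decide which of three cases holds.
\begin{itemize}
\item The stack is emptied. We replace the run by a single silent pop.
\item A reading mode is reached. We make the original mode reading, and prefix the
silent run to each of its moves.
\item The run is infinite. We make the mode reading, with moves that keep the mode
and apply the zero map.
\end{itemize}
Now silent moves only pop, but reading moves may write up to $m$ symbols, for some
computable $m$.

Finally, take nonempty words $\gamma_1\cdots\gamma_j$ with $j\leq m$ as the new
symbols. If all of $\gamma_1,\ldots,\gamma_j$ are popped silently from a given state,
the new mode is a silent pop. Otherwise a reading mode is reached at some
$\gamma_i$. A letter then replaces the new symbol by the two words $\beta$ and
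$\gamma_{i+1}\cdots\gamma_j$, empty words being omitted. This machine is normal.

If $h(ua)<h(u)-\kappa_0-1$, then more than $\kappa_0$ buried cells are popped after
$a$ is read. The original machine therefore never reads again on this run, and
$F_{ua}$ is a constant.
\end{proof}

\subsection{Tails}

Fix a normal machine. For states $q,p$ and a stack $\alpha$, consider the words $e$
that take the machine from state $q$ and stack $\alpha$ to state $p$ and the empty
stack. Let $Z(e)$ be the linear map performed, and let $Y_{q,\alpha,p}=\sum_eZ(e)\,e$,
a matrix of series. Let $\Y$ be the finite-dimensional $k$-space spanned by $1$ and
the entries of all $Y_{q,\gamma,p}$ with $\gamma\in\Gamma$.

A word that empties $\alpha$ factors uniquely into $|\alpha|$ pieces, possibly empty,
each of which removes one cell. So the entries of $Y_{q,\alpha,p}$ lie in
$\Y^{|\alpha|}$. Considering the first move gives $\partial_a\Y\subseteq\Y^2$. By
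\eqref{eq:leibniz}, for every subspace $\Phi$,
\begin{equation}\label{eq:quot}
(\Y^j\Phi)^{(\ell)}\subseteq\Y^{j+\ell}\,\Phi^{(\ell)}.
\end{equation}

For $0\leq b<h(u)$, a \emph{$b$-exit} from $u$ is a word $e$ such that $h(ue)\leq b$,
while $h(ue')>b$ for all proper prefixes $e'$ of $e$. Define the \emph{space of
tails}
\[
\T(u,b)=\mathrm{span}_k\bigl(\{1\}\cup\{F_{ue}: e\text{ is a $b$-exit from }u\}\bigr),
\]
and put $\T(u,-1)=k$. The next lemma says that however large the content is, the
part below a given level enters the future through a space of bounded dimension.

\begin{lemma}\label{lem:tails}
Let $\nu=\dim V$, $r=1+|Q|\nu^3$ and $M=2^{|Q|^2|\Gamma|\nu^3}$. Let $-1\leq b<h(u)$.
\begin{enumerate}
\item $\dim\T(u,b)\leq r$. This space is spanned by $1$ and series $F_{ue}$ with
$|e|\leq(M-1)(h(u)-b)$.
\item Suppose that $h(uz')>b$ for all prefixes $z'$ of $z$. Then
\[
F_{uz}\in\Y^{h(uz)-b}\,\T(u,b),\qquad
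\T(uz,b')\subseteq\Y^{b'-b}\,\T(u,b)\quad\text{for }b\leq b'<h(uz).
\]
In particular $\T(uz,b)\subseteq\T(u,b)$. If $b\geq0$, then moreover
$F_{uz}\in(\Y^{h(uz)-b}\cap\mm)\,\T(u,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $b=-1$ everything follows from $F_u\in\Y^{h(u)}$, which holds for all $u$. So
let $b\geq0$. Let $q$ be the state after $u$, and $\alpha$ the top $h(u)-b$ symbols.
The $b$-exits are the words that empty $\alpha$ from $q$, and they are nonempty. For
a fixed final state $p$, the series $F_{ue}$ is a linear function of $Z(e)$. For each
$p$, choose exits $e_i$ whose maps form a basis of the span of these $Z(e)$. Then
\[
F_u=\sum_e e\,F_{ue}=\sum_i y_i\,F_{ue_i},
\]
where each $y_i$ is a linear combination of entries of some $Y_{q,\alpha,p}$. Hence
$F_u\in(\Y^{h(u)-b}\cap\mm)\,\T(u,b)$.

(2) If $e$ is a $b$-exit from $uz$, then $ze$ is a $b$-exit from $u$. So
$\T(uz,b)\subseteq\T(u,b)$, and the claims about $F_{uz}$ follow from the formula
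above, applied at $uz$. Now let $e$ be a $b'$-exit from $uz$. If $h(uze)\leq b$, then
$F_{uze}\in\T(u,b)$. Otherwise $b<h(uze)\leq b'$, and $F_{uze}\in\Y^{b'-b}\T(u,b)$ by
what was just shown.

(1) If $h(u)=b+1$, the maps $Z(e)$ lie in a space of dimension $\nu^3$, so
$\dim\T(u,b)\leq r$. In general, the longest prefix $u'$ of $u$ with $h(u')\leq b+1$
has $h(u')=b+1$, and $\T(u,b)\subseteq\T(u',b)$ by (2).

For the lengths, note that a run which removes one symbol is a move followed by at
most two such runs. It thus has a binary derivation tree. For each triple
$(q,\gamma,p)$, consider the span of the maps $Z(e)$ whose trees have depth at most
$j$. By multilinearity, the spans for $j+1$ are determined by those for $j$. They
increase with $j$ and have total dimension at most $|Q|^2|\Gamma|\nu^3$, so they are
stable from this depth on. Words of this depth have length less than $M$. Applying
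this to each of the $h(u)-b$ pieces of an exit proves the claim.
\end{proof}

\section{Two bounds on valuations}\label{sec:val}

In this section $\Y$ is any $k$-subspace of $K$ of finite dimension $d$ that
contains $1$. An element of $K$ has \emph{size at most $s$} if it is the value of an
expression with at most $s$ symbols, built from elements of $\Y$ by addition,
multiplication and inversion of nonzero elements. Every element of $\Y^j$ has size
bounded by a computable function of $j$ and $d$.

An element of small size can have an arbitrarily large valuation, since $\Y$ is
arbitrary. The first lemma shows that the \emph{number} of valuations is
nevertheless bounded. Its dimension count is adapted from the standard proof that
domains of polynomial growth satisfy the Ore condition.

\begin{lemma}\label{lem:count}
There is a computable function $B$ such that the nonzero elements of size at most
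$s$ have at most $B(s,d)$ distinct valuations.
\end{lemma}
\begin{proof}
We use the usual linearisation of rational expressions~\cite{Cohn95}. Every element
of size at most $s$ can be written $\lambda A^{-1}\mu$, where $A$ is an invertible
$m\times m$ matrix with entries in $\Y$, $m=2s$, and $\lambda,\mu$ are a row and a
column over $k$. Indeed, an element $y\in\Y$, a sum, a product and an inverse are
represented, with the evident rows and columns, by
\[
\begin{pmatrix}1&-y\\0&1\end{pmatrix},\qquad
\begin{pmatrix}A&0\\0&A'\end{pmatrix},\qquad
\begin{pmatrix}A&-\mu\lambda'\\0&A'\end{pmatrix},\qquad
\begin{pmatrix}A&\mu\\\lambda&0\end{pmatrix}.
\]
Smaller matrices are padded with an identity block. After a basis of $\Y$ is chosen,
$A$, $\lambda$ and $\mu$ are linear functions of a parameter $\theta\in k^p$, where
$p=m^2d+2m$.

Choose $D_0$ with $(1+1/m)^{D_0}>B_0$, where $B_0=\binom{D_0+p}{p}$. Let $S$ be a
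nonempty finite set of parameters at which $A$ is invertible and the elements
$x=\lambda A^{-1}\mu$ have distinct finite valuations. We show that $|S|\leq B_0^3$.

Let $P_D$ be the left $K$-space of functions $S\to K$ given by polynomials in
$\theta$ of degree at most $D$ with coefficients in $K$. We have $\dim P_0=1$ and
$\dim P_{D_0}\leq B_0$. So there is $D<D_0$ with $m\dim P_{D+1}<(m+1)\dim P_D$. The
left $K$-linear map
\[
P_D\times P_D^{\,m}\to P_{D+1}^{\,m},\qquad(q,\xi)\mapsto q\lambda-\xi A
\]
therefore has a nonzero element $(q,\xi)$ in its kernel. Since $A$ is invertible,
$\xi$ vanishes wherever $q$ does. So $q$ is nonzero somewhere on $S$, and
$qx=\xi\mu$ on $S$.

The values of a polynomial of degree at most $D_0$ lie in a $k$-space of dimension
at most $B_0$, so they have at most $B_0$ finite valuations. Where $q\neq0$, we have
$v(x)=v(\xi\mu)-v(q)$. Hence $q$ is nonzero at no more than $B_0^2$ points of $S$.

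Remove these points and repeat until no points are left. Each polynomial $q$
obtained is nonzero at a point where all the earlier ones vanish. These polynomials
are therefore left linearly independent over $K$, and there are at most $B_0$ rounds.
\end{proof}

The second lemma concerns vectors that are repeatedly multiplied by matrices of
nonnegative valuation. Simple linear forms cannot take values of strictly decreasing
valuation on such a sequence for long.

\begin{lemma}\label{lem:chain}
There is a computable function $E$ with the following property. Let
$T_1,\ldots,T_R\in K^n$ be columns with $T_{j+1}=Y_jT_j$, where $v(Y_j)\geq0$. Let
$\eta_1,\ldots,\eta_R$ be rows. Suppose that all entries of the $Y_j$ and $\eta_j$
have size at most $s$, and that
\[
\infty>v(\eta_1T_1)>v(\eta_2T_2)>\cdots>v(\eta_RT_R).
\]
Then $R\leq E(n,s,d)$.
\end{lemma}
\begin{proof}
Write $p_j=v(\eta_jT_j)$. Call a $\rho\times n$ matrix $H$ \emph{reduced} if
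$v(H)\geq0$ and some $\rho$ of its columns, the \emph{pivot columns}, form an
identity matrix. For $\rho=1,\ldots,n$ we construct numbers $R_\rho,s_\rho,b_\rho$,
computable from $n,s,d$, and a set $\Delta_\rho$ of at most $b_\rho$ integers, such
that the following holds.
\begin{itemize}
\item[$(*)$] Every interval of $R_\rho$ indices contains indices $i,j$ such that
$v(HT_j)=p_i-e$ for some $e\in\Delta_\rho$ and some reduced matrix $H$ with $\rho$
rows and entries of size at most $s_\rho$.
\end{itemize}
For $\rho=1$, take $R_1=1$ and $i=j$. Let $a$ be an entry of $\eta_j$ of least
valuation, $H=a^{-1}\eta_j$ and $e=v(a)$. Lemma~\ref{lem:count} bounds the number of
possible values of $e$.

Suppose that $(*)$ holds for $\rho$, and put $R_{\rho+1}=(b_\rho+1)R_\rho$. Split an
interval of this length into $b_\rho+1$ intervals of length $R_\rho$. Two of them
yield the same $e$, say with data $(i,j,H)$ and $(i',j',H')$, where $i<i'$ and
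$j<j'$. Then
\[
v(H'T_{j'})=p_{i'}-e<p_i-e=v(HT_j).
\]
Take a row $\eta$ of $H'$ with $v(\eta T_{j'})=p_{i'}-e$. Let
$Y=Y_{j'-1}\cdots Y_j$, let $c$ be the row formed by the entries of $\eta Y$ in the
pivot columns of $H$, and let $\zeta=\eta Y-cH$. Then $v(c)\geq0$, $v(\zeta)\geq0$,
and $\zeta$ is zero in the pivot columns. Since $v(cHT_j)\geq v(HT_j)$, we get
\[
v(\zeta T_j)=p_{i'}-e.
\]
In particular $\zeta\neq0$. If $\rho=n$ this is impossible, so $R<R_{n+1}$ and we
can take $E=R_{n+1}$.

If $\rho<n$, let $a$ be an entry of $\zeta$ of least valuation. Append the row
$a^{-1}\zeta$ to $H$, and subtract left multiples of it from the other rows to clear
the column of $a$. The multipliers have nonnegative valuation. So the resulting
matrix $H''$ is reduced, and
\[
v(H''T_j)=\min\bigl(v(HT_j),\,v(a^{-1}\zeta T_j)\bigr)=p_{i'}-e-v(a).
\]
The product $Y$ has fewer than $R_{\rho+1}$ factors. Hence $a$ and the entries of
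$H''$ have size at most a computable number $s_{\rho+1}$. Let $\Delta_{\rho+1}$
consist of the sums of an element of $\Delta_\rho$ and the valuation of a nonzero
element of size at most $s_{\rho+1}$. By Lemma~\ref{lem:count}, we can take
$b_{\rho+1}=b_\rho\,B(s_{\rho+1},d)$.
\end{proof}

\section{Shortest distinguishing words}\label{sec:witness}

Throughout this section, $f$ and $g$ are normal machines with different series $F$
and $G$, and $g$ satisfies \eqref{eq:P} with $\kappa\geq1$. Let $\Y$ be the sum of
their spaces from Sec.~\ref{sec:machines}, and let $M$ and $r$ be the larger of their
constants from Lemma~\ref{lem:tails}. A \emph{constant of the problem} is a number
computable from $\kappa$, $|\Sigma|$, and the values of $|Q|$, $|\Gamma|$ and
$\dim V$ for the two machines. A quantity is \emph{bounded} if it is at most such a
constant.

Let $w$ be a shortest word with $F(w)\neq G(w)$, and $N=|w|$. We identify a time
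$t\in[0,N]$ with the prefix of $w$ of length $t$, and write $F_t$, $h_f(t)$,
$\T_f(t,b)$, and similarly for $g$. By the choice of $w$,
\begin{equation}\label{eq:order}
v(F_t-G_t)=N-t,\qquad v(\partial_zF_t-\partial_zG_t)\geq N-t-|z|
\quad\text{for all }z.
\end{equation}

A machine \emph{stays up} on $[s,t]$ if its height throughout this interval is at
least its height at time $s$. A \emph{hold} is a time $s\leq N-M$ such that $g$ stays
up on $[s,s+M]$. Our aim is to bound the number of holds. Each hold gives a series of
known order that involves only $f$ and $\Y$ (Lemma~\ref{lem:hold}). If $f$ pushes a
cell while there are no holds, then its behaviour at that point has a description of
bounded size (Lemma~\ref{lem:closure}). Lemma~\ref{lem:chain} shows that such a cell,
or the bottom of the stack, is always near the top. Lemma~\ref{lem:count} then
applies.

\subsection{Holds}

\begin{lemma}\label{lem:hold}
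For every hold $s$ there is a series $X_s\in\Y^{M+1}\gen{F_s}^{(M)}$ with
$v(X_s)=N-s-M$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:tails} to $g$ with $b=h_g(s)-1$. It gives
$G_{s+M}=y+\sum_{|z|<M}y_z\,\partial_zG_s$, with $y,y_z\in\Y^{M+1}$. Put
\[
X_s=F_{s+M}-y-\sum_{|z|<M}y_z\,\partial_zF_s
=(F_{s+M}-G_{s+M})-\sum_{|z|<M}y_z\,\partial_z(F_s-G_s).
\]
By \eqref{eq:order}, the first term on the right has order $N-s-M$, and the others
have larger order.
\end{proof}

\subsection{Intervals without holds}

Define the constants
\[
C=\kappa M^2(\kappa+M+2),\qquad L_0=0,\qquad L_{j+1}=C(L_j+1)^2+L_j,\qquad L=L_r.
\]

\begin{lemma}\label{lem:times}
If $f$ stays up on $[c,c+L_j]$, then this interval contains times
$c=t_0<t_1<\cdots<t_j$ such that, for all $i<j$, $f$ stays up on $[t_i,t_j]$ and
$t_j-t_i\geq C(t_j-t_{i+1}+1)$.
\end{lemma}
\begin{proof}
The case $j=0$ is trivial. For the step from $j$ to $j+1$, let $A=C(L_j+1)$ and start
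with $s=c+A$. While $f$ does not stay up on $[s,s+L_j]$, move $s$ to a time in this
interval at which the height is smaller. The height at $c+A$ is at most $h_f(c)+A$,
so there are at most $A$ moves. All times examined are at most
$c+A+(A+1)L_j=c+L_{j+1}$. Apply the induction hypothesis at the final $s$, and put
$c$ in front of the resulting sequence. The new inequality holds because
$s-c\geq C(L_j+1)$.
\end{proof}

The next lemma is the only place where promptness is used.

\begin{lemma}\label{lem:closure}
There is a constant $L'\geq L$ with the following property. Suppose that
$c+L+M\leq N$, that $f$ stays up on $[c,c+L]$, and that there is no hold in
$[c,c+L]$. Then there are a time $t\in[c,c+L]$ and a series $F^*$ such that
\begin{enumerate}
\item $v(F_t-F^*)\geq N-c-L'$;
\item for every word $z$, the size of $\partial_zF^*$ is at most a number computable
from $|z|$ and the constants of the problem.
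\end{enumerate}
\end{lemma}
\begin{proof}
Put $L'=L+M(\kappa+M+2)(L+1)$. We write $\equiv$ when two series differ by a series
of order at least $N-c-L'$. If $G_t\in k$ for some $t\in[c,c+L]$, we take $F^*=G_t$.
So by \eqref{eq:P} we may assume that in this interval $h_g$ falls by at most
$\kappa$ per step.

\emph{The descent of $g$.}
Let $m(t)$ be the minimum of $h_g$ on $[c,t]$. For $t\in[c,c+L]$,
\begin{equation}\label{eq:descent}
h_g(t)\leq m(t)+M,\qquad m(t+M)<m(t).
\end{equation}
To see this, take $s\in[c,t]$ with $h_g(s)=m(t)$. As $s$ is not a hold, the height is
below $m(t)$ at some time in $(s,s+M]$. That time is later than $t$, and both
inequalities follow.

\emph{Two times with the same tails.}
Take $t_0,\ldots,t_r$ from Lemma~\ref{lem:times}, and put $b=m(t_r)-1$. By
\eqref{eq:descent}, $b\geq0$. By Lemma~\ref{lem:tails},
\[
\T_g(t_0,b)\supseteq\T_g(t_1,b)\supseteq\cdots\supseteq\T_g(t_r,b),
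\]
and these $r+1$ spaces have dimensions between $1$ and $r$. So there are consecutive
times $t=t_i$ and $t'=t_{i+1}$ with $\T_g(t,b)=\T_g(t',b)$. Call this space $\T$. Put
\[
\delta=t_r-t'+1,\qquad D=h_g(t)-b,\qquad D'=h_g(t')-b,\qquad\ell=M(D'+1).
\]
By \eqref{eq:descent} and the bound on the fall per step,
$D'\leq\kappa(\delta-1)+M+1$. Hence $\ell\leq M(\kappa+M+2)\delta\leq L'-L$.
Similarly $D\leq\kappa L+M+1$. In the other direction, \eqref{eq:descent} gives
\begin{equation}\label{eq:deep}
D\geq m(t)-m(t_r)+1>\frac{t_r-t}{M}\geq\frac{C\delta}{M}\geq\kappa\ell.
\end{equation}

\emph{A contracting system for the tails.}
We claim that
\begin{equation}\label{eq:contract}
\partial_zG_t\in k+(\Y^{D+\ell}\cap\mm)\,\T\qquad\text{whenever }|z|\leq\ell.
\end{equation}
Indeed, let $g$ read $z$ from time $t$. If some letter lowers the height by more than
$\kappa$, then $\partial_zG_t\in k$ by \eqref{eq:P}. Otherwise the height remains
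above $b$ by \eqref{eq:deep}, and Lemma~\ref{lem:tails}(2) applies.

By Lemma~\ref{lem:tails}(1) at time $t'$, the space $\T$ is spanned by $1$ and at most
$r$ series $U_j=\partial_{e_j}G_{t'}$ with $|e_j|\leq MD'$. Since $f$ stays up on
$[t,t']$, the same lemma gives $F_{t'}\in\Y^{L+1}\gen{F_t}^{(M)}$. So by
\eqref{eq:order} and \eqref{eq:quot},
\[
U_j\equiv\partial_{e_j}F_{t'}\in\Y^{L+1+\ell}\gen{F_t}^{(\ell)}.
\]
In the expression on the right, replace each $\partial_zF_t$ by $\partial_zG_t$,
using \eqref{eq:order} again, and then apply \eqref{eq:contract}. For the column
$U=(U_j)$ we obtain
\[
U\equiv W+JU,
\]
where the column $W$ and the square matrix $J$ have entries in $\Y^p$, with
$p=L+1+D+2\ell$, and the entries of $J$ lie in $\mm$.

\emph{Solving the system.}
The matrix $I-J$ is invertible over $\ser$. Put $U^*=(I-J)^{-1}W$, so that
$U\equiv U^*$. The entries of $U^*$ have bounded size, since they can be computed by
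Gaussian elimination. Let $\Psi$ be the span of $1$ and these entries. As
$G_t\in\Y^D\T$, there is $F^*\in\Y^D\Psi$ with $F_t\equiv G_t\equiv F^*$. This
proves (1).

Since $J$ has no constant term, \eqref{eq:leibniz} gives
$\partial_aU^*=\partial_aW+(\partial_aJ)U^*$. Thus
$\partial_a\Psi\subseteq\Y^{p+1}\Psi$, and by induction
$\partial_zF^*\in\Y^{p+|z|}\Psi$. This proves (2).
\end{proof}

\subsection{The length bound}

\begin{lemma}\label{lem:holds}
The number of holds is bounded.
\end{lemma}
\begin{proof}
Fix a hold $i$. We show that $N-i-M$ is the valuation of an element of bounded size.
The lemma then follows from Lemma~\ref{lem:count}, since different holds give
different valuations.

For $1\leq j\leq h_f(i)$, let $c_j$ be the last time $t\leq i$ with $h_f(t)\leq j$.
Then $h_f(c_j)=j$, the times $c_j$ increase strictly, and $f$ stays up on $[c_j,i]$.
Put $L''=L'+M(L+2)$. Call the level $j$ \emph{old} if $c_j\leq i-L''$. All levels
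except at most the top $L''$ are old. Call an old level $j$ \emph{quiet} if there is
no hold in $[c_j,c_j+L]$.

\emph{Runs of consecutive old levels that are not quiet have bounded length.}
From such a run, select levels $j_1<\cdots<j_R$ at distance $L+1$ from one another.
Choose holds $s_a\in[c_{j_a},c_{j_a}+L]$ for $1\leq a\leq R$. Then $s_1<\cdots<s_R$.
Let
\[
\Phi_a=\T_f(c_{j_a},j_a-1)^{(M)}.
\]
This space has dimension at most $n=r(|\Sigma|+1)^M$. By Lemma~\ref{lem:tails}(2),
Lemma~\ref{lem:hold} and \eqref{eq:quot},
\[
\Phi_{a+1}\subseteq\Y^{L+M+1}\Phi_a,\qquad X_{s_a}\in\Y^{L+2M+2}\Phi_a.
\]
Let $T_a$ be a column of $n$ series that span $\Phi_a$. Then $T_{a+1}=Y_aT_a$ and
$X_{s_a}=\eta_aT_a$, where the entries of $Y_a$ and $\eta_a$ are series of bounded
size. The valuations $v(X_{s_a})=N-s_a-M$ decrease strictly, so Lemma~\ref{lem:chain}
bounds $R$. Let $H$ be the resulting bound on the length of the run.

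\emph{There is no quiet level.}
In this case $h_f(i)\leq H+L''$, and $F_i\in\Y^{H+L''}$. By \eqref{eq:quot}, $X_i$
itself has bounded size.

\emph{There is a quiet level.}
Let $j$ be the highest one, so that $h_f(i)-j\leq H+L''$. Apply
Lemma~\ref{lem:closure} with $c=c_j$ to obtain $t$ and $F^*$. The height of $f$ is at
least $j$ on $[t,i]$, and $h_f(t)\leq j+L$. So Lemma~\ref{lem:tails} gives
\[
F_i\in\Y^{H+L''+1}\,\T_f(t,j-1)\subseteq\Y^{H+L''+1}\gen{F_t}^{(M(L+1))}.
\]
Consequently,
\[
X_i\in\Y^{H+L''+2M+2}\gen{F_t}^{(M(L+2))}.
\]
Replace $F_t$ by $F^*$ in this expression for $X_i$. The result has bounded size, by
Lemma~\ref{lem:closure}(2). It differs from $X_i$ by a series of order at least
\[
N-c_j-L'-M(L+2)\geq N-i>N-i-M.
\]
Its valuation is therefore $N-i-M$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let two machines over a field $k$ be given, one of which is $\kappa$-prompt. If their
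series differ, then they differ on a word whose length is at most a computable
function of $\kappa$, the size of the alphabet, and the numbers of states, numbers of
stack symbols and dimensions of the machines. The function does not depend on $k$ or
on the linear maps.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normal}, we may assume the setting of this section. Let $B^*$ be the
bound on the number of holds from Lemma~\ref{lem:holds}. Start at time $s=0$, and
repeat the following while $s\leq N-M$. If $s$ is a hold, advance by one step.
Otherwise advance by at most $M$ steps, to a time at which $h_g$ is smaller. There are
at most $B^*$ advances of the first kind, and each raises the height by at most one.
Since $h_g(0)\leq1$, there are at most $B^*+1$ of the second kind. Hence
$N<B^*+M(B^*+2)$.
\end{proof}

All the estimates are elementary, except in Lemma~\ref{lem:chain}, where an elementary
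function is iterated $n$ times. The bound is thus a tower of exponentials of
elementary height.

\section{Decidability}\label{sec:decide}

\subsection{Recursive classical-quantum programs}

\begin{theorem}\label{thm:main}
There is an algorithm which, given two recursive classical-quantum programs of which
at least one is prompt, decides whether they are equivalent. If they are not, it
returns stores $\sigma,\sigma'$ and a log $w$ on which their semantics differ.
\end{theorem}
\begin{proof}
Transparency of a frame is decidable, as in the proof of Lemma~\ref{lem:normal}. For
a fixed $\kappa$, failure of $\kappa$-promptness is a reachability property of the
pushdown system given by the control flow, extended with a counter bounded by
$\kappa+1$. It is therefore decidable. Trying $\kappa=1,2,\ldots$ on both programs, we
find a $\kappa$ for which one of them is $\kappa$-prompt.

There are finitely many choices of $\sigma$, $\sigma'$ and a matrix entry. For each
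choice, Lemma~\ref{lem:translate} gives two machines, one of them $\kappa$-prompt. We
normalise them and compare their series on all words up to the length given by
Theorem~\ref{thm:bound}. This requires only exact arithmetic with algebraic numbers.
\end{proof}

In particular, equivalence is decidable when one of the programs has no global
classical variables that it reads or writes. The algorithm needs no invariants, no
relation between the procedures of the two programs, and no assumption that they
terminate.

\subsection{Weighted stack-deterministic automata}

A \emph{real-time weighted stack-deterministic pushdown automaton} consists of a
deterministic pushdown automaton, which reads a letter at every step, and a weighted
finite automaton running alongside it. The matrix applied by the latter at each step
may depend on the letter and on the state and top symbol of the former. The value of a
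word is obtained by applying a final linear form, which may also depend on the state
and top symbol. With a counter in place of the stack, this is the model
of~\cite{MPSS23}.

\begin{corollary}
Equivalence of real-time weighted stack-deterministic pushdown automata is decidable
over every field with computable arithmetic and decidable equality.
\end{corollary}
\begin{proof}
Keep the vector of the weighted automaton in the register, and give the cells
one-dimensional spaces. Long pushes are split into silent moves, and undefined
transitions lead to a silent loop. Add an end marker, on which the machine applies the
final form and then empties its stack silently. Between two consecutive letters, no
cell below the top is popped. The machine is thus $1$-prompt, and
Theorem~\ref{thm:bound} applies.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that equivalence of recursive classical-quantum programs is decidable
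when their classical variables have finite types, the outcomes that steer them are
logged, and one of them is prompt. Neither unbounded quantum memory nor unrelated call
structures prevent this. The proof uses only the linearity of quantum operations, and
so applies to weighted pushdown machines over any field.

Three questions remain. The first is whether promptness can be dropped. It is used only
in Lemma~\ref{lem:closure}, and a positive answer would extend S\'enizergues' theorem
to arbitrary matrix weights. The second is whether unlogged outcomes can be allowed to
steer the recursion. That problem contains equivalence of probabilistic pushdown
automata, and hence multiplicity equivalence of context-free grammars~\cite{FJKW14}.
The third is whether there is an elementary algorithm, and whether its positive answers
can be turned into derivations in a Hoare logic.

\end{document}
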